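\documentclass[a4paper]{article}

\usepackage{amsmath}

\newcommand{\for}{\operatorname{For}}
\newcommand{\prob}{\operatorname{Prob}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{On characteristic polynomials in posets of forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Chapoton's factorization of the
  characteristic polynomials of intervals in the poset of forests of
  binary trees, by growing a forest at random.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This article is concerned with the poset $\for(I)$ of forests of rooted
binary trees with leaves labeled by a finite set $I$, which comes from
Chapoton's work on a Hopf operad \cite{bessel}. Its purpose is to give
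a short and self-contained proof of the following theorem of Chapoton
\cite[Theorems 0.1 and 4.6]{chapoton}.
\begin{theo}
  \label{main}
  For all $F\leq G$ in $\for(I)$, every root of the characteristic
  polynomial of the interval $[F,G]$ is a positive integer.
\end{theo}

The proof also gives Chapoton's formula for the roots, see Theorem
\ref{factor}. For instance, let $E$ be the forest without inner
vertices. Then each inner vertex of $G$, with $r$ leaves on one side
and $s$ on the other, contributes the root $rs$ to the polynomial of
$[E,G]$.

The proof in \cite{chapoton} reduces the problem to some special
intervals, classifies their subintervals and derives a recursion for a
two-variable generating function of all their M\"obius numbers. A
second proof, written for the intervals between $E$ and a tree, is due
to Biagioli and Chapoton \cite{bc}. They show that these intervals are
lattices, find an EL-labeling, study joins of atoms, and then apply
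theorems of McNamara \cite{mcnamara} and of Blass and Sagan
\cite{blass}. The last theorem has since been recovered by the method
of quotient posets \cite{hallam,hs}.

The strategy here is to grow a random forest $X\leq G$, from the leaves
to the roots, giving the same probability $1/y$ to every possible
grafting. The probability that $X=F$ is visibly a product, and the
probability that $X\geq F$ is a power of $y$. M\"obius inversion, the
only result which is quoted, turns these two facts into the theorem,
for all intervals at once.

Inverting a count of this kind is the classical way to treat chromatic
polynomials and hyperplane arrangements, see \cite{rota} and
\cite[\S 4]{sagan}. The description of the order by induced trees, the
numbering of the vertices and the use of one pair of leaves for each
vertex are taken from \cite[\S\S 3--5]{bc}. A single step of the growth
corresponds to the decomposition in \cite[Prop.~2.2 and
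2.3]{chapoton}. What is needed of these is proved below. The new
ingredient, to the best of our knowledge, is the random forest, which
plays the role of a random coloring although the intervals are in
general not geometric lattices.

The first section recalls the definitions. The growth of forests is
described in the second section, and the rank function is read from it
in the third. The fourth section proves the theorem. The last section,
which is not needed for the proof, shows that two intervals with the
same marked tree need not be isomorphic.

\section{Definition of the poset}

\subsection{Notations}

Trees are rooted, binary and not planar, and their leaves carry distinct
labels. The root and the leaves have valence $1$. The other vertices
have valence $3$ and are called \textit{inner}; the \textit{lowest} one
is the one next to the root. \textit{Grafting} two trees $T_1$ and $T_2$
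on a new inner vertex gives a tree $T_1\vee T_2$.

A \textit{forest} on $I$ is a set of trees whose leaf sets, called its
\textit{parts}, form a partition of $I$. The set of inner vertices of a
forest $G$ is written $V(G)$. Each $v\in V(G)$ carries two subtrees,
whose leaf sets are denoted by $A_v$ and $B_v$.

Let $J$ be a nonempty subset of a part of $G$. The paths from the leaves
in $J$ to the root form a tree $G|_J$, once the vertices of valence $2$
are erased. Its inner vertices are the $v\in V(G)$ such that $J$ meets
both $A_v$ and $B_v$.

\subsection{Order relation}

By definition, $F\leq G$ in $\for(I)$ if there is a continuous map from
$F$ to $G$ which respects the orientation towards the roots, fixes the
leaves, is injective on each tree, and sends $V(F)$ injectively into
$V(G)$.

The first three conditions say that a tree of $F$ with leaf set $J$ is
embedded along the paths going from $J$ to a root of $G$. In other
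words it is identified with $G|_J$, up to the length of its root edge.
The definition therefore reads as follows.
\begin{itemize}
\item[$(*)$] $F\leq G$ if and only if all trees of $F$ are of the form
  $G|_J$ and no vertex of $G$ is an inner vertex of two of them.
\end{itemize}
This is a partial order: the maps can be composed, and if
$F\leq G\leq F$ then $F$ and $G$ have the same parts, hence the same
trees. Its minimum is $E$.

\subsection{Exponents}

When $F\leq G$, one regards $V(F)$ as a subset of $V(G)$ and calls its
elements \textit{marked}. The \textit{exponent} of $v\in V(G)$ is
\begin{equation*}
  e_F(v)=(|A_v|-\alpha)(|B_v|-\beta),
\end{equation*}
where $\alpha$ and $\beta$ are the numbers of marked vertices in the
subtrees of $G$ with leaf sets $A_v$ and $B_v$.

\section{Growth of forests}

Fix a forest $G$. Number its inner vertices $v_1,\dots,v_n$ so that each
of them comes after the inner vertices of its two subtrees. A
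\textit{growth} starts from $E$ and makes one step for each
$v=v_1,\dots,v_n$ in turn:
\begin{quote}
  at step $v$, either do nothing, or graft together a tree whose leaves
  all lie in $A_v$ and a tree whose leaves all lie in $B_v$.
\end{quote}

\begin{lemma}
  \label{growth}
  Every growth ends at a forest $F\leq G$, and every $F\leq G$ has
  exactly one growth. Its graftings occur at the steps $v\in V(F)$. Just
  before any step $v$ of this growth, $A_v$ and $B_v$ are unions of
  parts and the number of possible graftings is $e_F(v)$. In particular
  $e_F(v)\geq 1$.
\end{lemma}
\begin{proof}
  Let us show by induction that the first $k$ steps produce, once each,
  the forests $K\leq G$ with $V(K)\subseteq\{v_1,\dots,v_k\}$. For $k=0$
  there is only $E$. Let $v=v_k$. For nonempty $J\subseteq A_v$ and
  $J'\subseteq B_v$, one has
  \begin{equation*}
    G|_J\vee G|_{J'}=G|_{J\cup J'},
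  \end{equation*}
  and the new inner vertex is $v$, which has not been used before. So by
  $(*)$ step $v$ produces only such forests $K$. Conversely, take such a
  $K$. If $v\notin V(K)$, then $K$ comes from itself and from no other
  forest. If $v\in V(K)$, then $v$ is the lowest inner vertex of its
  tree, by the choice of the numbering. Splitting this tree at $v$ gives
  a forest which satisfies $(*)$, and it is the only one from which $K$
  comes.

  A step $w$ earlier than $v$ only involves leaves in $A_w\cup B_w$, a
  set which is contained in $A_v$ or disjoint from it. Hence $A_v$
  remains a union of parts until step $v$. The number of these parts
  starts at $|A_v|$ and drops by one at each marked vertex of the
  subtree with leaf set $A_v$. The same holds for $B_v$.
\end{proof}

Let $F\leq G$. For each $v\in V(F)$, choose two leaves $a_v\in A_v$ and
$b_v\in B_v$ in the tree of $F$ which has $v$ as an inner vertex.

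\begin{lemma}
  \label{forced}
  A forest $H\leq G$ satisfies $H\geq F$ if and only if, at each step
  $v\in V(F)$, its growth grafts the tree containing $a_v$ with the tree
  containing $b_v$. This grafting is possible whatever the earlier steps
  have been.
\end{lemma}
\begin{proof}
  If $H\geq F$, then $a_v$ and $b_v$ lie in the same tree of $H$. This
  tree has $v$ as an inner vertex, with $a_v$ in one subtree and $b_v$
  in the other. These two subtrees are the trees grafted at step $v$.

  Conversely, assume that these graftings are made. The pairs
  $\{a_v,b_v\}$, seen as edges, connect the leaves of each tree of $F$.
  Indeed, in $T_1\vee T_2$ they connect the leaves of $T_1$ and those of
  $T_2$ by induction, and the pair of the lowest vertex links the two
  sets. So each part $J$ of $F$ is contained in a part $L$ of $H$. Then
  $H|_J=(G|_L)|_J=G|_J$, with the same inner vertices, and $F\leq H$
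  by $(*)$.

  The last assertion holds because $A_v$ and $B_v$ are unions of parts
  just before step $v$.
\end{proof}

\section{Rank property}

\begin{prop}
  \label{rank}
  If $G$ covers $F$, then $|V(G)|=|V(F)|+1$.
\end{prop}
\begin{proof}
  By Lemma \ref{forced}, the elements of $[F,G]$ are grown by making a
  forced grafting at each marked step and a free choice at every other
  step. As $F\neq G$, some vertex is not marked. If there were two or
  more, grafting at exactly one of them would give a forest strictly
  between $F$ and $G$.
\end{proof}

Every interval is therefore ranked, and the corank of $H$ in $[F,G]$ is
$|V(G)|-|V(H)|$.

\section{Characteristic polynomials}

\subsection{Factorization}

Let $\mu$ be the M\"obius function. The characteristic polynomial of
$[F,G]$ is
\begin{equation*}
  \chi_{[F,G]}(y)=\sum_{F\leq H\leq G}\mu(F,H)\,y^{|V(G)|-|V(H)|}.
\end{equation*}
M\"obius inversion \cite{rota} states that, if two functions on a finite
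poset satisfy $g(a)=\sum_{b\geq a}f(b)$ for all $a$, then
$f(a)=\sum_{b\geq a}\mu(a,b)g(b)$ for all $a$.

\begin{theo}
  \label{factor}
  For all $F\leq G$ in $\for(I)$, one has
  \begin{equation*}
    \chi_{[F,G]}(y)=\prod_{v\in V(G)\setminus V(F)}\big(y-e_F(v)\big).
  \end{equation*}
\end{theo}
\begin{proof}
  Fix $G$ and a real number $y>|I|^2$, so that $y$ exceeds all
  exponents. Run a growth at random: at each step, each possible
  grafting is chosen with probability $1/y$, and nothing is done with
  the remaining probability. Let $X$ be the final forest.

  Let $F\leq G$ be arbitrary. By Lemma \ref{growth}, $F$ has a single
  growth, in which step $v$ has probability $1/y$ if $v$ is marked and
  $1-e_F(v)/y$ if it is not. Hence
  \begin{equation}
    \label{equal}
    \prob(X=F)=y^{-n}\prod_{v\in V(G)\setminus V(F)}\big(y-e_F(v)\big).
  \end{equation}
  By Lemma \ref{forced}, $X\geq F$ means that one prescribed grafting is
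  chosen at each marked step. Each of these choices has probability
  $1/y$, whatever happened before. Hence
  \begin{equation}
    \label{above}
    \prob(X\geq F)=y^{-|V(F)|}.
  \end{equation}
  As (\ref{above}) holds for every element of $[E,G]$, M\"obius
  inversion in this poset gives
  \begin{equation*}
    \prob(X=F)=\sum_{F\leq H\leq G}\mu(F,H)\,y^{-|V(H)|}
    =y^{-n}\chi_{[F,G]}(y).
  \end{equation*}
  Comparison with (\ref{equal}) proves the formula for all large $y$,
  hence as an identity of polynomials.
\end{proof}

The exponents are positive integers by Lemma \ref{growth}, so Theorem
\ref{main} follows. The value at $y=0$ shows that $\mu(F,G)$ is the
product of the numbers $-e_F(v)$ over the non-marked vertices.

\subsection{Remarks}

One may use a different parameter $y_v$ at each step $v$. The same proof
then gives the finer identity
\begin{equation*}
  \sum_{F\leq H\leq G}\mu(F,H)\prod_{v\in V(G)\setminus V(H)}y_v
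  =\prod_{v\in V(G)\setminus V(F)}\big(y_v-e_F(v)\big).
\end{equation*}

If $G$ is the comb $(\cdots((1\vee 2)\vee 3)\cdots)\vee(n+1)$, then each
step lets a new leaf join one of the earlier parts or stay alone. For an
integer $y$, the parts of $X$ are distributed as the color classes of a
uniform coloring of $I$ with $y$ colors. The proof then becomes the
usual coloring argument for the partition lattice.

\section{Marked trees}

By Theorem \ref{factor}, the polynomial $\chi_{[F,G]}$ is determined by
$G$ and the set of marked vertices. Theorem 5.4 in the arXiv version of
\cite{chapoton}, a separate statement on which the factorization does
not rely, asserts that the interval itself is so determined up to
isomorphism. The following example shows that this is not the case.

Let $G=(((1\vee 2)\vee(3\vee 4))\vee(5\vee 6))\vee 7$. By $(*)$, an
element of $[E,G]$ is determined by its parts. The forests
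\begin{equation*}
  F=1\,|\,23\,|\,45\,|\,6\,|\,7
  \qquad\text{and}\qquad
  F'=1\,|\,235\,|\,4\,|\,6\,|\,7
\end{equation*}
mark the same two vertices, namely the one joining $12$ to $34$ and the
one joining $1234$ to $56$. Both intervals have the characteristic
polynomial $(y-1)^3(y-4)$.

\begin{prop}
  The posets $[F,G]$ and $[F',G]$ are not isomorphic.
\end{prop}
\begin{proof}
  An atom is obtained by merging two parts, subject to $(*)$. In both
  cases $7$ can be merged with any other part. The other allowed pairs
  are $(1,23)$, $(23,45)$, $(45,6)$ for $F$, and $(1,235)$, $(4,235)$,
  $(6,235)$ for $F'$.

  An element of rank two which covers three atoms must merge three
  parts, any two of which form an allowed pair. In $[F,G]$ there are
  three such elements, with new parts $1237$, $23457$ and $4567$, and no
  atom lies under all of them. In $[F',G]$ there are also three, with
  new parts $12357$, $23457$ and $23567$, and they all cover the atom
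  with new part $2357$.
\end{proof}

\end{document}
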